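\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Linear forms of a given Diophantine type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof, with slightly better constants, of the theorem of German and
  Moshchevitin on linear forms whose best approximations all have a prescribed order.
\end{abstract}

\section{Approximation to one number}

Write $\|\cdot\|$ for the distance from a real number to $\Z$. Every irrational $\alpha$
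satisfies $\|q\alpha\|<1/q$ for infinitely many positive integers $q$, and one may ask how
accurately a smaller order of approximation can be prescribed. M.~Hall \cite{Hall} proved that
\[ \liminf_{q\to\infty}q\|q\alpha\| \]
takes all sufficiently small positive values. This part of the Lagrange spectrum is called
\emph{Hall's ray}. For a decreasing function $\varphi(q)=o(q^{-1})$, V.~Jarn\'ik \cite{Jarnik1}
constructed numbers $\alpha$ for which $\|q\alpha\|<c\,\varphi(q)$ holds infinitely often when
$c=1$ and finitely often when $c<1$. The Hausdorff dimension of such sets of numbers was studied
by Y.~Bugeaud \cite{Bugeaud}.

\section{Simultaneous approximations}

Jarn\'ik \cite{Jarnik1}, \cite{Jarnik2} also treated vectors and matrices, under a convergence
condition which rules out the order given by Dirichlet's theorem. For simultaneous
approximations this order was reached by R.~Akhunzhanov and N.~Moshchevitin \cite{AM}, at the
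price of a small relative error, which Akhunzhanov \cite{Akhunzhanov} later reduced. Recently
Y.~Cheung, Z.\,W.~Wang and R.~Zhang \cite{CWZ} obtained Hall's ray for simultaneous
approximations to two numbers, and Y.~Wei and B.~Yang \cite{WY} obtained it in every dimension.
The last two results prescribe a lower limit, whereas the theorem we are concerned with controls
each term of the sequence of best approximations.

\section{Linear forms}

From now on $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product in
$\R^2$, and $\R_+=(0,\infty)$. The counterpart of \cite{AM} for a linear form in two variables is
due to O.~German and N.~Moshchevitin \cite{GM}.

\begin{theorem}[German, Moshchevitin] \label{t:type}
  For some explicit $A,B>0$ the following holds. If $\psi:\R_+\to\R_+$ is non-increasing and
  $\psi(1)\leq A$, then uncountably many $\pmb\alpha\in\R^2$ satisfy
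  \begin{align*}
    \|\langle\pmb\alpha,\vec x\rangle\|\cdot|\vec x|^2 &\geq\psi(|\vec x|)-B\psi(|\vec x|)^2
    \quad\text{for all non-zero }\vec x\in\Z^2, \\
    \|\langle\pmb\alpha,\vec x\rangle\|\cdot|\vec x|^2 &\leq\psi(|\vec x|)+B\psi(|\vec x|)^2
    \quad\text{for infinitely many }\vec x\in\Z^2.
  \end{align*}
\end{theorem}

They derive it from a stronger statement about best approximations.

\section{Best approximations}

\begin{definition}
  We call a non-zero $\vec m\in\Z^2$ a \emph{best approximation} for the form
  $\langle\pmb\alpha,\cdot\rangle$ if
  $\|\langle\pmb\alpha,\vec m\rangle\|\leq\|\langle\pmb\alpha,\vec x\rangle\|$ for all
  $\vec x\in\Z^2$ with $0<|\vec x|\leq|\vec m|$, the inequality being strict when
  $|\vec x|<|\vec m|$.
\end{definition}

Here is the main result of \cite{GM}, in which $\gamma=18/(9-\sqrt2)=2.37\ldots$

\begin{theorem}[German, Moshchevitin] \label{t:GM}
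  Let $\psi:\R_+\to\R_+$ be non-increasing, with $\psi(1)\leq(9\gamma)^{-1}$. Then for a
  continuum of $\pmb\alpha\in\R^2$ every best approximation $\vec m$ for
  $\langle\pmb\alpha,\cdot\rangle$ satisfies
  \[ \psi(|\vec m|)-4\gamma\psi(|\vec m|)^2<
     \|\langle\pmb\alpha,\vec m\rangle\|\cdot|\vec m|^2\leq
     \psi(|\vec m|)+\gamma\psi(|\vec m|)^2. \]
\end{theorem}

We shall prove it in the following form.

\begin{theorem} \label{t:main}
  Let $\psi:\R_+\to\R_+$ be non-increasing, with $\psi(1)\leq1/20$. Then for a continuum of
  $\pmb\alpha\in\R^2$ the form $\langle\pmb\alpha,\cdot\rangle$ has infinitely many best
  approximations, and every best approximation $\vec m$ satisfies
  \[ \psi(|\vec m|)-8\psi(|\vec m|)^2<
     \|\langle\pmb\alpha,\vec m\rangle\|\cdot|\vec m|^2\leq\psi(|\vec m|). \]
\end{theorem}

This contains Theorem \ref{t:GM}, because $9\gamma>20$ and $4\gamma>8$. It also gives Theorem
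\ref{t:type} with $A=1/20$ and $B=8$. Indeed, for each non-zero $\vec x\in\Z^2$ there is a best
approximation $\vec m$ with $|\vec m|\leq|\vec x|$ and
$\|\langle\pmb\alpha,\vec m\rangle\|\leq\|\langle\pmb\alpha,\vec x\rangle\|$, and the function
$s-8s^2$ increases on $[0,1/20]$.

The proof in \cite{GM} builds the best approximations together with a sequence of half-balls with
rational centres shrinking to $\pmb\alpha$. At each step one has to locate the new centre, bound
its displacement, check the inclusion, select the correct half, and compare the values of the form
throughout that half. German \cite{German} later extended the method to any number of variables,
again with nested balls, but for power functions $\psi$ and up to constant factors. We know of no
other proof of Theorem \ref{t:GM}.

In our proof the induction does not involve $\pmb\alpha$ at all. It only picks the coefficients of
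a recurrence. These turn out to be non-negative, so some linear form is non-negative on the whole
recurrent sequence. Nothing else has to be known about this form: one determinant identity then
gives both bounds of Theorem \ref{t:main} and identifies the best approximations.

Several ingredients are borrowed. From \cite{GM} we keep the idea of completing two consecutive
points to a basis of $\Z^3$ by adjusting first a determinant and then a length, as well as the
obtuse angles and the orders of magnitude in Lemma \ref{l:induction}. Recurrences with
non-negative coefficients and their nested triangles are standard in the theory of
multidimensional continued fractions (see \cite{Brentjes}, \cite{Garrity}), and our recurrence has
the shape of the one in G\"uting's algorithm \cite{Guting}. In Lemma \ref{l:best}, the vanishing
of a small integer determinant is a classical device (see \cite{DS}), and the concluding argument
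with signs is that of \cite{German}.

\section{Proof of Theorem \ref{t:main}}

\subsection{The recurrence}

We write points of $\Z^3$ as $\vec z=(\vec m,n)$ with $\vec m\in\Z^2$, $n\in\Z$, and put
$L_{\pmb\alpha}(\vec z)=\langle\pmb\alpha,\vec m\rangle+n$. Given integers
$b_0,a_1,b_1,a_2,b_2,\ldots$, define the points $\vec z_k=(\vec m_k,n_k)$ by
\begin{equation} \label{eq:recurrence}
  \begin{gathered}
    \vec z_0=(0,0,1),\qquad\vec z_1=(1,0,0),\qquad\vec z_2=(-b_0,1,0), \\
    \vec z_{k+2}=\vec z_{k-1}-a_k\vec z_k-b_k\vec z_{k+1}\qquad(k\geq1).
  \end{gathered}
\end{equation}
Then $\det(\vec z_k,\vec z_{k+1},\vec z_{k+2})=1$ for all $k$, so any three consecutive points form
a basis of $\Z^3$. Set
\[ r_k=|\vec m_k|,\qquad D_k=\det(\vec m_k,\vec m_{k+1}),\qquad
   E_k=\det(\vec m_{k+2},\vec m_k). \]
By \eqref{eq:recurrence},
\begin{equation} \label{eq:DE}
  D_{k+1}=E_{k-1}+a_kD_k,\qquad E_k=D_{k-1}+b_kD_k\qquad(k\geq1).
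\end{equation}

The determinant of three points does not change if their last coordinates are replaced by the
values of $L_{\pmb\alpha}$ at these points. Expanding along those values, we get, for all
$\pmb\alpha$ and all $\vec z=(\vec m,n)$,
\begin{multline} \label{eq:expansion}
  \det(\vec z_k,\vec z_{k+1},\vec z)= \\
  \det(\vec m_{k+1},\vec m)L_{\pmb\alpha}(\vec z_k)+
  \det(\vec m,\vec m_k)L_{\pmb\alpha}(\vec z_{k+1})+D_kL_{\pmb\alpha}(\vec z).
\end{multline}
For $\vec z=\vec z_{k+2}$ this reads
\begin{equation} \label{eq:unity}
  1=D_{k+1}L_{\pmb\alpha}(\vec z_k)+E_kL_{\pmb\alpha}(\vec z_{k+1})+
    D_kL_{\pmb\alpha}(\vec z_{k+2}).
\end{equation}

\subsection{Choice of the coefficients}

For $\vec m_k\neq\vec 0$ put $\psi_k=\psi(r_k)$ and $t_k=(20\psi_k)^{-1/2}$. As $r_k\geq1$, we have
$\psi_k\leq1/20$ and $t_k\geq1$.

\begin{lemma} \label{l:induction}
  The coefficients in \eqref{eq:recurrence} can be chosen so that for all $k\geq1$

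  \smallskip
  $1)$ $r_k^2\leq D_k<3r_k^2$;

  \smallskip
  $2)$ $\langle\vec m_k,\vec m_{k+1}\rangle<0$ and $3t_k\leq r_{k+1}/r_k\leq4t_k$;

  \smallskip
  $3)$ $\psi_k^{-1}\leq D_{k+1}/r_k^2<\psi_k^{-1}+6$.

  \smallskip\noindent
  Such choices produce a continuum of different sequences $(D_k)$.
\end{lemma}

\begin{proof}
  We choose the coefficients in the order $b_0,a_1,b_1,a_2,\ldots$\ Those preceding $b_{k-1}$
  determine $\vec m_k$ and $D_k$. Suppose that they have been chosen and that $1)$ holds for
  this $k$. For $k=1$ this is so, since $r_1=D_1=1$.

  As $b_{k-1}$ runs through $\Z$, the point $\vec m_{k+1}$ moves in steps of length $r_k$ along a
  line parallel to $\vec m_k$. The distance from the origin to this line is $D_k/r_k<3t_kr_k$.
  Hence the half of the line on which $\langle\vec m_k,\vec x\rangle<0$ crosses the annulus
  $3t_kr_k\leq|\vec x|\leq4t_kr_k$. The annulus has width at least $r_k$, so some $b_{k-1}$
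  gives $2)$.

  Next, as $a_k$ runs through $\Z$, by \eqref{eq:DE} the number $D_{k+1}/r_k^2$ runs through an
  arithmetic progression with positive difference $D_k/r_k^2<3$. So at least two values of $a_k$
  give $3)$. For either of them, since $\psi_k^{-1}=20t_k^2$,
  \[ 1<\frac{20t_k^2}{16t_k^2}\leq\frac{D_{k+1}}{r_{k+1}^2}<\frac{20t_k^2+6}{9t_k^2}<3, \]
  which is $1)$ for $k+1$. Every step offers two values of $D_{k+1}$, whence the last assertion.
\end{proof}

Fix any such choice of the coefficients. By $2)$, the $r_k$ increase to infinity, so the $\psi_k$
do not increase.

\subsection{A non-negative form}

\begin{lemma} \label{l:positive}
  There is an $\pmb\alpha\in\R^2$ with $L_{\pmb\alpha}(\vec z_k)\geq0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
  Let $k\geq1$. By $1)$ and $2)$, the counterclockwise angle from $\vec m_k$ to $\vec m_{k+1}$
  lies in $(\pi/2,\pi)$. So the angle from $\vec m_k$ to $\vec m_{k+2}$ lies in $(\pi,2\pi)$,
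  that is, $E_k>0$. By $1)$ we also have
  \[ E_{k-1}\leq r_{k-1}r_{k+1}<D_{k+1},\qquad D_{k-1}\leq r_{k-1}r_k<D_k. \]
  Now \eqref{eq:DE} gives $a_k>0$ and $b_k>-1$, so both integers are non-negative. Since
  $\vec z_k=a_{k+1}\vec z_{k+1}+b_{k+1}\vec z_{k+2}+\vec z_{k+3}$, the sets
  \[ T_k=\big\{\pmb\alpha\in\R^2\,\big|\,
     L_{\pmb\alpha}(\vec z_j)\geq0\ \text{ for }j=k,k+1,k+2\big\} \]
  satisfy $T_{k+1}\subset T_k$. As $D_k\neq0$, we may use $\xi=L_{\pmb\alpha}(\vec z_k)$ and
  $\eta=L_{\pmb\alpha}(\vec z_{k+1})$ as affine coordinates of $\pmb\alpha$. By \eqref{eq:unity},
  $T_k$ is then the closed triangle $\xi,\eta\geq0$, $D_{k+1}\xi+E_k\eta\leq1$. By compactness
  these nested triangles have a common point.
\end{proof}

Fix such an $\pmb\alpha$ and put $\zeta_k=L_{\pmb\alpha}(\vec z_k)$.

\subsection{Values of the form}

\begin{lemma} \label{l:size}
  For all $k\geq1$ we have $\psi_k-8\psi_k^2<\zeta_kr_k^2\leq\psi_k$. In particular,
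  $0<\zeta_k\leq1/20$, and so $\zeta_k=\|\langle\pmb\alpha,\vec m_k\rangle\|$.
\end{lemma}

\begin{proof}
  The three terms in \eqref{eq:unity} are non-negative. Hence $D_{k+1}\zeta_k\leq1$, and $3)$ gives
  the upper bound. Using that bound for $k+1$ and $k+2$, together with $1)$ and $2)$, we estimate
  the other two terms:
  \begin{gather*}
    E_k\zeta_{k+1}\leq\frac{r_kr_{k+2}}{r_{k+1}^2}\,\psi_{k+1}\leq
    \frac{4t_{k+1}}{3t_k}\,\psi_{k+1}=\frac43\sqrt{\psi_k\psi_{k+1}}\leq\frac43\,\psi_k, \\
    D_k\zeta_{k+2}\leq\frac{3r_k^2}{r_{k+2}^2}\,\psi_{k+2}\leq\frac1{27}\,\psi_k.
  \end{gather*}
  Thus $D_{k+1}\zeta_k>1-2\psi_k$, and by $3)$
  \[ \zeta_kr_k^2>\frac{1-2\psi_k}{\psi_k^{-1}+6}>\psi_k-8\psi_k^2. \qedhere \]
\end{proof}

\begin{lemma} \label{l:best}
  Let $k\geq1$ and $\vec m\in\Z^2$. If $0<|\vec m|<r_{k+1}$ and
  $\|\langle\pmb\alpha,\vec m\rangle\|\leq\zeta_k$, then $\vec m=\pm\vec m_k$.
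\end{lemma}

\begin{proof}
  Take $\vec z=(\vec m,n)\in\Z^3$ with $|L_{\pmb\alpha}(\vec z)|\leq\zeta_k$. By
  \eqref{eq:expansion}, Lemma \ref{l:size}, $1)$ and $2)$,
  \begin{align*}
    |\det(\vec z_k,\vec z_{k+1},\vec z)|
    &<r_{k+1}^2\zeta_k+r_{k+1}^2\zeta_{k+1}+3r_k^2\zeta_k \\
    &\leq16t_k^2\psi_k+\psi_{k+1}+3\psi_k\leq\frac{16+1+3}{20}=1.
  \end{align*}
  So the determinant vanishes. As $\vec z_k,\vec z_{k+1}$ are part of a basis of $\Z^3$, we get
  $\vec z=u\vec z_k+v\vec z_{k+1}$ with $u,v\in\Z$. If $uv>0$, then
  $|L_{\pmb\alpha}(\vec z)|\geq\zeta_k+\zeta_{k+1}>\zeta_k$, which is false. Hence $uv\leq0$, and
  since $\langle\vec m_k,\vec m_{k+1}\rangle<0$,
  \[ r_{k+1}^2>|\vec m|^2\geq u^2r_k^2+v^2r_{k+1}^2. \]
  This forces $v=0$. Finally, $u\neq0$ and $|u|\zeta_k\leq\zeta_k$, so $u=\pm1$.
\end{proof}

We can now finish the proof. By Lemma \ref{l:best}, the points $\pm\vec m_k$, $k\geq1$, are best
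approximations for $\langle\pmb\alpha,\cdot\rangle$. There are no others. Indeed, as $r_1=1$, any
best approximation $\vec m$ satisfies $r_k\leq|\vec m|<r_{k+1}$ for some $k\geq1$. Then
$\|\langle\pmb\alpha,\vec m\rangle\|\leq\zeta_k$ by definition, and $\vec m=\pm\vec m_k$ by the same
lemma. The required inequalities are therefore those of Lemma \ref{l:size}.

We have also shown that $\pmb\alpha$ determines the pairs $\pm\vec m_k$, and with them the numbers
$D_k=|\det(\vec m_k,\vec m_{k+1})|$. So the continuum of sequences $(D_k)$ in Lemma
\ref{l:induction} gives a continuum of points $\pmb\alpha$. Theorem \ref{t:main} is proved.

\begin{remark}
  The argument needs only that $\psi_k$ be known once $\vec m_k$ is, and that
  $1/20\geq\psi_1\geq\psi_2\geq\ldots>0$. Taking $\psi_k=\psi(k)$ we recover the variant noted at
  the end of \cite{GM}, where the order of a best approximation is prescribed by its index.
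\end{remark}

\begin{remark}
  The construction in the arXiv text of \cite{GM} starts from the square root of
  $(2\gamma\psi(1))^{-1}-\gamma^2$. As written, it therefore requires
  $\psi(1)\leq(2\gamma^3)^{-1}\approx1/26.7$, while the stated bound is
  $(9\gamma)^{-1}\approx1/21.4$. Theorem \ref{t:main} confirms Theorem \ref{t:GM} in the whole
  stated range.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Hall}
M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2)
\textbf{48} (1947), 966--993.

\bibitem{Jarnik1}
V.~Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. \textbf{33}
(1931), 505--543.

\bibitem{Bugeaud}
Y.~Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann.
\textbf{327} (2003), 171--190.

\bibitem{Jarnik2}
V.~Jarn\'ik, \emph{Un th\'eor\`eme d'existence pour les approximations diophantiennes},
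Enseign. Math. (2) \textbf{15} (1969), 171--175.

\bibitem{AM}
R.\,K.~Akhunzhanov, N.\,G.~Moshchevitin, \emph{Vectors of given Diophantine type}, Math. Notes
\textbf{80} (2006), 318--328.

\bibitem{Akhunzhanov}
R.\,K.~Akhunzhanov, \emph{Vectors of a given Diophantine type. II}, Sb. Math. \textbf{204}:4
(2013), 463--484.

\bibitem{CWZ}
Y.~Cheung, Z.\,W.~Wang, R.~Zhang, \emph{Existence of a Hall ray in two-dimensional Lagrange
spectra}, preprint, arXiv:2609.23464.

\bibitem{WY}
Y.~Wei, B.~Yang, \emph{Hall's ray and level sets in weighted Lagrange spectra}, preprint,
arXiv:2612.44598.

\bibitem{GM}
O.\,N.~German, N.\,G.~Moshchevitin, \emph{Linear forms of a given Diophantine type},
J. Th\'eor. Nombres Bordeaux \textbf{22}:2 (2010), 383--396; arXiv:0812.4896.

\bibitem{German}
O.\,N.~German, \emph{Linear forms of a given Diophantine type and lattice exponents},
Izv. Math. \textbf{84}:1 (2020), 3--22; arXiv:1804.01152.

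\bibitem{Brentjes}
A.\,J.~Brentjes, \emph{Multi-dimensional continued fraction algorithms}, Mathematical Centre
Tracts \textbf{145}, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{Garrity}
T.~Garrity, \emph{On periodic sequences for algebraic numbers}, J. Number Theory \textbf{88}
(2001), 86--103.

\bibitem{Guting}
R.~G\"uting, \emph{Zur Verallgemeinerung des Kettenbruchalgorithmus. I}, J. Reine Angew. Math.
\textbf{278/279} (1975), 165--173.

\bibitem{DS}
H.~Davenport, W.\,M.~Schmidt, \emph{Approximation to real numbers by quadratic irrationals},
Acta Arith. \textbf{13} (1967), 169--176.

\end{thebibliography}

\end{document}
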